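\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lem}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{kor}[satz]{Corollary}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\supht}{\operatorname{supht}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\Fp}{\overline{\mathbf F}_p}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1}. }{\hfill$\Box$\par\bigskip}
\begin{document}

\begin{center}
ON NON-AFFINE OPEN SUBSETS\\
WHOSE PROPER SUBVARIETIES ARE AFFINE
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Over every field and for all $2\le s<n$ we construct a hypersurface complement $U$ in a normal affine $n$-fold with one singular point such that all closed subsets of $U$ of dimension $\le s$ are affine, while $U$ has the largest cohomological dimension compatible with this, namely $n-s$. Over $\mathbf C$ this gives counterexamples to the hypersection problem in every dimension $n\ge3$. We also determine all possible values of dimension, superheight and cohomological dimension of a quasi-affine variety.
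\end{abstract}

\section{Introduction}

Let $X=\Spec A$ be an affine variety over a field $K$ and let $U=D(\mathfrak a)$ be an open subset. Closed subsets of an affine scheme are affine, so one may try to decide the affineness of $U$ by looking at smaller subvarieties. Brenner \cite[Theorem 5.1]{brenner} proved that all closed surfaces in $U$ are affine if and only if $\supht\mathfrak a\le1$. Here the superheight $\supht\mathfrak a$ is the largest height of $\mathfrak a$ in a noetherian $A$-algebra. Over $\mathbf C$ the condition also means that $U$ cuts out a Stein space on each analytic surface in $X$. It implies that $U$ is affine when $\Gamma(U,\cO)$ is finitely generated, but there are non-affine threefolds which satisfy it \cite{neeman,brenner}.

We ask what is gained by testing subvarieties of larger dimension, and how much cohomology can escape such a test. The following is the first new case.

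\bigskip\noindent
{\bf Example.} Let $C$ be a complex elliptic curve, $H$ an ample line bundle on $C$, and $L_1,L_2\in\Pic^0C$ linearly independent over $\mathbf Z$. The fourfold
$$U=\Spec_C\bigoplus_{(a,m_1,m_2)\in\mathbf Z^3}H^a\otimes L_1^{m_1}\otimes L_2^{m_2}$$
is quasi-affine. It is not affine, since $H^1(C,\cO)$ is a direct summand of $H^1(U,\cO)$. Nevertheless every closed threefold in $U$ is affine, by Sections 3 and 4.

\bigskip
A variety is an integral separated scheme of finite type over $K$; for $K$ not algebraically closed we do not require geometric irreducibility. We write $\cd$ for the cohomological dimension with respect to quasi-coherent sheaves. If $U$ is quasi-affine of dimension $n$ and its closed subsets of dimension $\le s$ are affine, then $\cd U\le n-s$ (Lemma \ref{steps}). Our main result is that this bound is always attained.

\begin{satz}\label{main}
Let $K$ be any field and $2\le s<n$. There exist a normal affine variety $X$ of dimension $n$, regular outside one point, and a hypersurface $Y\subset X$ such that $U=X-Y$ has the following properties.

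{\rm(1)} Every closed subset of $U$ of dimension $\le s$ is affine.

{\rm(2)} $\cd U=n-s$. In particular $U$ is not affine.

{\rm(3)} If $K=\mathbf C$, then $U^{\rm an}$ is not Stein, but $S\cap U^{\rm an}$ is Stein for every closed analytic subset $S\subset X^{\rm an}$ of dimension $\le s$.
\end{satz}

For $s=n-1$ all proper closed subsets of $U$ are affine. For $s=2$ we obtain superheight one together with cohomological dimension $n-2$. This should be compared with \cite[Theorem 6.3]{brenner}, where a non-torsion divisor class gives the same cohomological dimension and the bound $n-2$ for the superheight.

Part (3) concerns the hypersection problem: is an open subset of a Stein space of dimension $\ge3$ Stein if its intersection with every hypersurface is Stein? Col\c toiu and Diederich \cite{CD} found a counterexample of dimension three, and further ones of that dimension are in \cite{brenner,forcing}. These rest on Simha's theorem about normal surfaces. Col\c toiu \cite[Section 5]{coltoiu} asked for counterexamples of dimension $\ge4$ and suggested deriving them from open subsets of projective varieties. Kusakabe and Ohsawa \cite{KO} recently gave a four-dimensional example which is a counterexample provided that the Levi problem has a positive answer in dimension three. Theorem \ref{main} gives unconditional counterexamples in all dimensions.

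Theorem \ref{main} leads to a complete description of how cohomology can be distributed over the closed subsets. Put
$$c_k(U)=\max\{\cd V:\ \emptyset\ne V\subseteq U\text{ closed},\ \dim V\le k\}.$$

\begin{satz}\label{profile}
Let $K$ be any field and $n\ge1$. Integers $c_1,\dots,c_n$ are the numbers $c_k(U)$ of some $n$-dimensional quasi-affine variety $U$ over $K$ if and only if $c_1=0$ and $c_k\le c_{k+1}\le c_k+1$ for $1\le k<n$. One can take $U$ to be normal.
\end{satz}

\begin{kor}\label{triples}
Over any field, there is a quasi-affine variety of dimension $n\ge1$, superheight $h$ and cohomological dimension $c$ if and only if $(h,c)=(n,n-1)$ or $1\le h\le c+1\le n-1$.
\end{kor}

In Section 2 we establish the restrictions on the numbers $c_k(U)$ and read off the superheight from them.

In Section 3 we show that affine cones over certain projective varieties with a numerically flat boundary have the properties we want. The argument modifies the boundary until it carries an ample divisor, as in the work of Goodman \cite{goodman}, and it replaces the surface theorems of Nagata and Simha.

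In Section 4 we construct such boundaries from non-torsion line bundles of degree zero. The use of these bundles goes back to Grauert \cite{grauert} and underlies the examples in \cite{CD} and \cite[Theorem 6.3]{brenner}.

No such bundles exist over $\Fp$, although nef divisors that are not semiample do \cite{totaro}. In Section 5 we use instead the zero divisors of partial Hasse invariants (cf.\ \cite{GO}) on compact unitary Shimura varieties.

In Section 6 we deduce the three statements above.

\section{The cohomological dimension of closed subsets}

We use the following standard facts, see \cite[Section 1]{hartshorne}. The cohomological dimension of a noetherian scheme is the maximum over its reduced irreducible components, and it is zero exactly for affine schemes. For an affine morphism $V'\to V$ we have $\cd V'\le\cd V$, with equality if the morphism is finite and surjective. It follows that the $c_k$ do not change under finite surjective morphisms.

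By flat base change, the $c_k$ do not change under algebraic extensions of the ground field. For the same reason, if $U$ is open in an affine variety covered by affine open sets $X_\alpha$, then
\begin{equation}\label{local}
c_k(U)=\max_\alpha c_k(U\cap X_\alpha).
\end{equation}

\begin{lem}\label{steps}
For a quasi-affine variety $U$ we have $c_1(U)=0$ and $c_k(U)\le c_{k+1}(U)\le c_k(U)+1$.
\end{lem}
\begin{pf}
Quasi-affine curves are affine, and the first inequality is trivial. Let $V\subseteq U$ be a closed subvariety of dimension $k+1$. Choose a function $f\ne0$ on $V$ such that $V_f$ is affine, and let $j:V_f\to V$ be the inclusion. For a quasi-coherent sheaf $\mathcal F$ on $V$, the sheaf $j_*j^*\mathcal F$ has no higher cohomology. The kernel and cokernel of $\mathcal F\to j_*j^*\mathcal F$ are supported on the zero set of $f$, so they have no cohomology above degree $c_k(U)$. Hence $\cd V\le c_k(U)+1$.
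\end{pf}

The superheight of $\mathfrak a$ depends only on $U=D(\mathfrak a)$ and is written $\supht U$ \cite[2.6]{brenner}. The next statement extends the algebraic part of \cite[Theorem 5.1]{brenner} by standard arguments.

\begin{prop}\label{supht}
For a quasi-affine variety $U$ we have
$$\supht U=\max\{k\ge1:\ c_k(U)=k-1\}.$$
\end{prop}
\begin{pf}
Both sides are at least one. Write $U=D(\mathfrak a)\subseteq\Spec A$ and suppose that $h=\supht U\ge2$. By a theorem of Koh the superheight is attained in an algebra of finite type. More precisely \cite[2.1 and 2.3]{brenner}, there is a domain $A'$ of finite type over $A$, of dimension $h$, such that $V(\mathfrak aA')$ is a single point $P$. Then $\Spec A'-\{P\}$ has cohomological dimension $h-1$, and it maps by an affine morphism to a closed subset of $U$ of dimension $\le h$. So $c_h(U)\ge h-1$, and equality holds by Lemma \ref{steps}.

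Conversely, suppose $c_k(U)=k-1$ with $k\ge2$. Since $c_{k-1}(U)\le k-2$, there is a closed subvariety $V\subseteq U$ of dimension $k$ with $\cd V=k-1$. Let $A'$ be the normalized coordinate ring of its closure. Then $H^k_{\mathfrak a}(A')\ne0$. The completed local rings of $A'$ are domains, so by the Hartshorne--Lichtenbaum theorem \cite[Theorem 3.1]{hartshorne} some maximal ideal of $A'$ is minimal over $\mathfrak aA'$. Thus $\supht U\ge k$.
\end{pf}

\section{Affineness and Stein property inside a cone}

In Sections 3 to 5 the field $K$ is algebraically closed. We denote a Cartier divisor and its pull-backs by the same letter. Intersection numbers of nef divisors with a subvariety are non-negative. Consequently, if $V$ is a projective variety of dimension $v$, $Z$ a component of an effective Cartier divisor $B$ on $V$, and the $N_i$ are nef, then
\begin{equation}\label{drop}
B\cdot N_1\cdots N_{v-1}\cdot V\ \ge\ N_1\cdots N_{v-1}\cdot Z .
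\end{equation}

\bigskip\noindent
{\bf Definition.} Let $c,r\ge1$. A {\it flat pair of type $(c,r)$} consists of a smooth projective variety $M$ of dimension $c+r$ and a simple normal crossing divisor $D=Y_1+\dots+Y_r$, with smooth but possibly disconnected $Y_i$, such that:

\smallskip
(F1) $\cO(Y_i)$ is numerically trivial on $Y_i$ for all $i$;

(F2) $D^{\dim V}\cdot V>0$ for all closed subvarieties $V\not\subseteq D$ with $\dim V\le r$.

\bigskip\noindent
By (F1) the $Y_i$ are nef, and every intersection number containing $Y_i$ twice is zero.

\begin{lem}\label{lower}
For a flat pair of type $(c,r)$ we have $\cd(M-D)\ge c$.
\end{lem}
\begin{pf}
For $J\subseteq\{1,\dots,r\}$ put $Y_J=\bigcap_{j\in J}Y_j$, with $Y_\emptyset=M$. Condition (F2), applied to a general complete intersection $V$ of dimension $r$, gives $Y_1\cdots Y_r\cdot V>0$. So every $Y_J$ is non-empty, smooth and of pure dimension $c+r-|J|$.

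By Fujita's vanishing theorem \cite{fujita} and Serre duality we can choose an ample $H$ with the following property. For all $J$ and all numerically trivial line bundles $N$ on $Y_J$, the cohomology of $H^{-1}\otimes N$ on $Y_J$ is non-zero and concentrated in degree $\dim Y_J$. Its dimension is an Euler characteristic up to sign, hence independent of $N$.

Tensoring the filtrations $\cO\subset\cO(Y_i)\subset\dots\subset\cO(aY_i)$ gives a filtration of $\cO(aD)$ whose factors are
$$\cO_{Y_J}\Big(\sum_{j\in J}b_jY_j\Big),\qquad J\subseteq\{1,\dots,r\},\quad 1\le b_j\le a.$$
It can be continued to such a filtration of $\cO((a+1)D)$. By (F1) each factor is a numerically trivial line bundle on $Y_J$. After twisting by $H^{-1}$, no factor has cohomology below degree $c$. Therefore the maps
$$H^c(M,H^{-1}(aD))\longrightarrow H^c(M,H^{-1}((a+1)D))$$
are injective, and $h^c-h^{c+1}$ is superadditive along the filtration.

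There are $a^r$ factors with cohomology in degree $c$, and $ra^{r-1}$ factors with cohomology in degree $c+1$. So $H^c(M,H^{-1}(aD))\ne0$ for large $a$. Hence the direct limit $H^c(M-D,H^{-1})$ is not zero.
\end{pf}

We shall use Birkar's form of Nakamaye's theorem \cite[Theorem 1.3]{birkar}. Let $L$ be nef and $H$ very ample on a projective scheme over a field, not necessarily reduced. Then for sufficiently divisible $m$ the base locus of $mL-H$ is the union of the positive-dimensional subvarieties $V$ with $L^{\dim V}\cdot V=0$.

\begin{satz}\label{cone}
Let $(M,D)$ be a flat pair of type $(c,r)$ and $H$ a very ample line bundle on $M$. Let $X=\Spec\bigoplus_{k\ge0}H^0(M,H^k)$, let $Y\subset X$ be the cone over $D$, and put $U=X-Y$. Then $X$ is normal of dimension $c+r+1$ and smooth outside the vertex, and the following hold.

{\rm(1)} Every closed subset of $U$ of dimension $\le r+1$ is affine.

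{\rm(2)} $\cd U=c$.

{\rm(3)} If $K=\mathbf C$, then $S\cap U^{\rm an}$ is Stein for every closed analytic subset $S\subset X^{\rm an}$ of dimension $\le r+1$.
\end{satz}
\begin{pf}
The assertions on $X$ are standard. We prove (1) and (3) together. Let $S\subset X$ be a closed algebraic, respectively analytic, subset of dimension $\le r+1$.

Let $\tilde X\to M$ be the total space of $H^{-1}$. The proper map $\tilde X\to X$ contracts the zero section to the vertex and is an isomorphism elsewhere. Let $T$ be the reduced closure of $S\cap U$ in $\tilde X$. The zero section and the preimage of $D$ restrict to effective Cartier divisors $E$ and $D$ on $T$, and $S\cap U=T-(D\cup E)$. The divisor $E$ is a closed subscheme of $M$ of dimension $\le r$; in the analytic case it is algebraic by GAGA. Moreover $\cO(-E)|_E=H|_E$.

By (F2) and Birkar's theorem there is $m>0$ such that the base ideal $\mathcal J\subseteq\cO_E$ of $\cO(mD+E)|_E$ has its zeros in $D$. Let $\mathcal I\subseteq\cO_T$ be the preimage of $\mathcal J$. Let $T'\to T$ be the blow-up of $\mathcal I$, and write $\mathcal I\cO_{T'}=\cO(-F)$. Since $\cO(-E)\subseteq\mathcal I$, the divisor $E'=E-F$ on $T'$ is effective. Denote by $T'_0$ the fibre of $T'$ over the vertex. It is a projective scheme.

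We claim that
$$N=mD+E-F=mD+E'$$
is nef on $T'_0$. On a curve in $T'_0$ that is not contained in $E'$, both $D$ and $E'$ have non-negative degree. On $E'$ we have
$$\cO(-F)|_{E'}=\mathcal I\cO_{T'}/\cO_{T'}(-E),$$
and this is a quotient of the pull-back of $\mathcal J=\mathcal I/\cO_T(-E)$. Since $\mathcal J\otimes\cO(mD+E)$ is globally generated, so is $\cO(N)|_{E'}$. This proves the claim.

Choose $k>0$ such that $-F-kE$ is ample on $T'_0$. The support of $F$ is complete and contained in $D$, so we can choose $l>0$ such that $lD-(k+2)F$ is effective. Then
\begin{align*}
B&=(k+1)N+(-F-kE)+lD\\
&=(k+1)mD+E+\big(lD-(k+2)F\big)
\end{align*}
is ample on $T'_0$ by the first line. By the second line it is effective with support $D\cup E$. Thus $S\cap U\cong T'-\Supp B$. Every other fibre of the proper map $T'\to X$ has at most one point. So $B$ is ample on all fibres, hence relatively ample locally over $X$ (for complex spaces see \cite[1.4]{nakayama}).

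In the algebraic case $T'$ is projective over the affine scheme $X$ and $B$ is ample. Hence $T'-\Supp B$ is affine, which proves (1).

In the analytic case, functions from $X$ separate the points of $T'-\Supp B$, so it suffices to prove holomorphic convexity. Consider an infinite closed discrete subset. If its image in $X$ is not relatively compact, some function from $X$ is unbounded on it. Otherwise it accumulates at a point $x\in\Supp B$. By relative ampleness, Grauert's coherence theorem and Cartan's Theorem A, some $\cO(jB)$ with $j>0$ has a global section $\sigma$ with $\sigma(x)\ne0$. Dividing $\sigma$ by the canonical section of $\cO(jB)$ gives a holomorphic function on $T'-\Supp B$ which tends to infinity at $x$. This proves (3).

Finally, (1) and Lemma \ref{steps} give $\cd U\le c$. The map $U\to M-D$ is a $\mathbf G_m$-bundle, so every quasi-coherent sheaf on $M-D$ is a direct summand of the direct image of its pull-back. Hence $\cd U\ge c$ by Lemma \ref{lower}.
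\end{pf}

\section{Flat pairs from torus bundles}

Let $Z$ be a smooth projective variety of dimension $c\ge1$. Consider numerically trivial line bundles $L_1,\dots,L_r$ on $Z$ with the following property.

\smallskip
$(*)$ For every non-constant morphism $\Gamma\to Z$ from a smooth projective curve, the pull-backs of the $L_i$ are linearly independent in $\Pic\Gamma$.

\begin{lem}\label{indep}
If $K$ is not algebraic over a finite field, such data exist for all $c,r\ge1$.
\end{lem}
\begin{pf}
Let $C$ be an elliptic curve. The group $\Pic^0C$ has infinite rank \cite{FJ}, and its ring of algebraic endomorphisms is an order in a finite-dimensional division algebra. So there are elements $L_{ij}\in\Pic^0C$, for $i\le r$ and $j\le c$, which are linearly independent over this ring. Put $Z=C^c$ and $L_i=\bigotimes_j{\rm pr}_j^*L_{ij}$.

Let $(\varphi_1,\dots,\varphi_c):\Gamma\to Z$ be given, with $\varphi_1$ non-constant, say. Suppose that $\sum_{i,j}m_i\varphi_j^*L_{ij}=0$. Applying the norm $\varphi_{1*}$ gives $\sum_{i,j}m_i(\varphi_{1*}\varphi_j^*)L_{ij}=0$. The coefficient of $L_{i1}$ is $m_i\deg\varphi_1$, so all $m_i$ vanish.
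\end{pf}

Let $\pi:M\to Z$ be the fibre product of the bundles $\mathbf P(\cO\oplus L_i)$. Let $Y_i\subset M$ be the preimage of the zero and infinity sections of the $i$-th factor, and put $D=\sum Y_i$. Writing $L^m=\bigotimes L_i^{m_i}$, we have
$$W=M-D=\Spec_Z\bigoplus_{m\in\mathbf Z^r}L^m .$$

\begin{prop}\label{torus}
If $(*)$ holds, then $(M,D)$ is a flat pair of type $(c,r)$.
\end{prop}
\begin{pf}
The two components of $Y_i$ have normal bundles $\pi^*L_i^{\pm1}$, which gives (F1). We prove (F2) by induction on $r$, the case of a point being trivial. Let $V\not\subseteq D$ have dimension $v$ with $1\le v\le r$.

As $D$ is nef, $D^v\cdot V>0$ means that $D$ is big on $V$. This in turn means that $\Gamma(V\cap W,\cO)=\bigcup_kH^0(V,\cO(kD))$ has transcendence degree $v$. The last condition involves only $W$. We may therefore change the basis of $\mathbf Z^r$, and the compactification $M$ along with it.

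Let $\Gamma$ be the smooth projective model of a curve in $V\cap W$. If all of $\Gamma$ mapped into $W$, then $\Gamma\to Z$ would be non-constant and the $L_i$ would be trivial on $\Gamma$, contrary to $(*)$. So at some point of $\Gamma$ the orders of the $r$ local fibre coordinates form a non-zero vector. After a change of basis this vector is $(e,0,\dots,0)$ with $e>0$. Then $V$ contains a point of $Y_1$ which lies on no other $Y_i$.

Let $V'$ be a component of $V\cap Y_1$ through this point. It has dimension $v-1$. It lies in a copy of the variety $M'$ built from $L_2,\dots,L_r$, but not in the boundary $D'$ of $M'$. Since $D|_{M'}$ is numerically equivalent to $D'$, inequality \eqref{drop} and the induction hypothesis give
$$D^v\cdot V\ge D'^{\,v-1}\cdot V'>0.$$
\end{pf}

The divisor $D$ is nef and $\pi$-ample. Its sum with the pull-back of an ample divisor on $Z$ is therefore ample. Passing to a multiple, we get a very ample $H$ on $M$ with $H|_W\cong\pi^*H_Z$ for an ample $H_Z$ on $Z$.

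\begin{prop}\label{nonstein}
Let $K=\mathbf C$, and form $U$ as in Theorem \ref{cone} with this $H$. Then $U^{\rm an}$ is not Stein.
\end{prop}
\begin{pf}
We have $U=\Spec_Z\bigoplus_{a,m}H_Z^a\otimes L^m$, with $(a,m)\in\mathbf Z\times\mathbf Z^r$. Expand a holomorphic function on $U$ in a Laurent series along the fibres over $Z$. Its coefficients lie in the spaces $H^0(Z,H_Z^a\otimes L^m)$, and these vanish for $a<0$. So the function extends across the zero section of the line bundle $H^{-1}$ over $W$. A sequence in $U$ converging to a point of this zero section is closed and discrete in $U$, and every holomorphic function is bounded on it.
\end{pf}

\section{Flat pairs over $\Fp$}

In this section $K=\Fp$, with $p$ arbitrary. Fix $c,r\ge1$ and put $d=c+r$.

\bigskip\noindent{\it The variety}\medskip

\noindent
Choose a prime number $g>d$. Let $F^+$ be a totally real field of degree $g$ in which $p$ splits completely; such a field exists by weak approximation applied to the coefficients of a defining polynomial. Let $F_0$ be an imaginary quadratic field in which $p$ splits, and put $F=F^+F_0$. Let $\iota_1,\dots,\iota_g:F\to\mathbf Q_p$ be the extensions of a fixed embedding of $F_0$. We also view them as complex embeddings through an isomorphism $\overline{\mathbf Q}_p\cong\mathbf C$.

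Take a hermitian space of rank two over $F$ which has signature $(1,1)$ at $\iota_1,\dots,\iota_d$ and is definite at the other $\iota_i$. Consider the associated PEL moduli scheme, with hyperspecial level at $p$ and sufficiently small level away from $p$. It is smooth \cite[Section 5]{kottwitz}. It is projective because the hermitian space is anisotropic \cite[5.3.3.1]{lan}. Let $M$ be a connected component of its geometric special fibre. We need the following standard properties.

\smallskip
(S1) $M$ is a smooth projective variety of dimension $d$, defined over a finite field. It carries an abelian scheme $\mathcal A$ with an action of $\cO_F\otimes\mathbf Z_{(p)}$. The determinant of the Hodge bundle of $\mathcal A$ is ample \cite[7.2.4.1]{lan}.

\smallskip
(S2) $\mathcal A[p^\infty]=\prod_{i=1}^g(G_i\times G_i^\vee)$, where $G_i$ has height two and $\cO_F$ acts on it through $\iota_i$. For $i\le d$ the group $G_i$ has dimension one, and for $i>d$ it is \'etale or multiplicative. By the Serre--Tate theorem, the completion of $M$ at a point is the product of the deformation spaces of $G_1,\dots,G_d$.

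\smallskip
(S3) For a point $x$ over a finite field, the $F$-linear characteristic polynomial $P_x$ of the Frobenius endomorphism of $\mathcal A_x$ is a quadratic polynomial in $F[T]$. Its image $\iota_iP_x$ is the characteristic polynomial of that endomorphism on the Dieudonn\'e module of $G_{i,x}$.

\smallskip\noindent
Property (S3) holds because an endomorphism of $\mathcal A_x$ has the same rational trace on the Tate modules and on the Dieudonn\'e module. One applies this to products of elements of $F$ with powers of Frobenius.

For $i\le d$ let $\omega_i$ be the cotangent line bundle of the formal group $\hat G_i$. The coefficient of $T^p$ in the multiplication by $p$ on $\hat G_i$ is a section of $\omega_i^{p-1}$, the partial Hasse invariant. Its zero scheme $Y_i$ is the locus where $G_i$ is supersingular. On $Y_i$, the coefficient of $T^{p^2}$ trivializes $\omega_i^{p^2-1}$. At a supersingular point the Hasse invariant is a parameter on the deformation space of $G_i$ \cite{LT}. So the $Y_i$ are smooth, cross normally, and satisfy (F1). It remains to prove (F2).

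\bigskip\noindent{\it Monodromy along complete curves}\medskip

\noindent
In the next three lemmas $\Gamma\to M$ is a non-constant morphism from a smooth projective geometrically connected curve, all defined over a finite field $\mathbf F_q\supseteq\mathbf F_{p^2}$. We write $\pi_1(\Gamma)$ for the arithmetic fundamental group, and $x$ runs through the closed points of $\Gamma$. ``Passing to a cover'' means replacing $\Gamma$ by a connected finite \'etale cover and $\mathbf F_q$ by the field of constants of that cover.

By class field theory, the geometric fundamental group has finite image in $\pi_1(\Gamma)^{\rm ab}$. This has the following consequence.

\smallskip
$(\dagger)$ If the image of a continuous homomorphism $\rho$ from $\pi_1(\Gamma)$ to a profinite group has an open abelian subgroup, then after passing to a cover there is an element $\gamma$ with $\rho(\Frob_x)=\gamma^{\deg x}$ for all $x$.

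\smallskip\noindent
For related uses of Frobenius eigenvalues and $p$-adic monodromy see Tsuzuki \cite{tsuzuki} and Jiang \cite{jiang}.

\begin{lem}\label{vary}
{\rm(1)} For some $k\le d$ the Newton polygon of $G_k$ is not constant on $\Gamma$.

{\rm(2)} Let $j\le d$. There are no $a,b\in\overline{\mathbf Q}_p$ such that the roots of $\iota_jP_x$ are $a^{\deg x}$ and $b^{\deg x}$ for all $x$.
\end{lem}
\begin{pf}
(1) Suppose all the Newton polygons are constant. For $i\le d$, one of $\omega_i^{p-1}$ and $\omega_i^{p^2-1}$ is then trivial on $\Gamma$, and the same applies to $G_i^\vee$. The \'etale and multiplicative factors also contribute degree zero to the Hodge bundle. So this bundle has degree zero on $\Gamma$, contrary to (S1).

(2) Suppose $a,b$ exist. For each $k$, extend $\iota_k\iota_j^{-1}$ to an abstract field automorphism $\theta$ of $\overline{\mathbf Q}_p$. The roots of $\iota_kP_x$ are $\theta(a)^{\deg x}$ and $\theta(b)^{\deg x}$. Hence the slopes of $G_{k,x}$ do not depend on $x$, contrary to (1).
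\end{pf}

\begin{lem}\label{meets}
The image of $\Gamma$ meets $Y_j$ for every $j\le d$.
\end{lem}
\begin{pf}
Otherwise $G_j$ is ordinary on $\Gamma$. Its \'etale quotient and the dual of its multiplicative part give characters $\chi,\chi':\pi_1(\Gamma)\to\mathbf Z_p^\times$. The roots of $\iota_jP_x$ are $\chi(\Frob_x)$ and $q^{\deg x}\chi'(\Frob_x)^{-1}$. By $(\dagger)$ this contradicts Lemma \ref{vary}(2) on a cover.
\end{pf}

Let $\Phi$ be the Honda formal group of height two over $\mathbf F_{p^2}$. Its geometric endomorphisms form the maximal order $\cO_\Delta$ of the quaternion division algebra $\Delta$ over $\mathbf Q_p$. They are all defined over $\mathbf F_{p^2}$, and the $p^2$-Frobenius is multiplication by $p$. Put $\cG=\cO_\Delta^\times$.

By Lazard's theorem, the isomorphisms between $\Phi$ and $\hat G_j$ form a profinite \'etale $\cG$-torsor over $Y_j$, see \cite{goerss}. If $\Gamma$ maps to $Y_j$, we obtain $\rho_j:\pi_1(\Gamma)\to\cG$. With the appropriate convention for $\Frob_x$, the polynomial $\iota_jP_x$ is the reduced characteristic polynomial of $q^{(\deg x)/2}\rho_j(\Frob_x)$.

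\begin{lem}\label{big}
If $\Gamma$ maps to $Y_1\cap Y_2$, then its geometric fundamental group has open image in $(\cG/\mathbf Z_p^\times)^2$ under $(\rho_1,\rho_2)$.
\end{lem}
\begin{pf}
The Lie algebra $\mathfrak d=\Delta/\mathbf Q_p$ of $\cG/\mathbf Z_p^\times$ is an anisotropic form of $\mathfrak{sl}_2$. It is simple, its proper subalgebras have dimension $\le1$, and its automorphisms are conjugations by elements of $\Delta^\times$. Let $\mathfrak g\subseteq\mathfrak d\times\mathfrak d$ be the Lie algebra of the image of $\pi_1(\Gamma)$.

Suppose the $j$-th projection of $\mathfrak g$ is not onto. Then the image of $\rho_j$ has abelian Lie algebra, hence an open abelian subgroup. By $(\dagger)$ this contradicts Lemma \ref{vary}(2). So both projections are onto. By Goursat's lemma, $\mathfrak g$ is either $\mathfrak d\times\mathfrak d$ or the graph of an automorphism.

In the second case, after passing to a cover, $\rho_1$ and $\rho_2$ are conjugate under $\Delta^\times$ modulo scalars. Write $P_x=T^2-a_xT+b_x$ and $\tau_x=a_x^2/b_x\in F$. Then $\iota_1\tau_x=\iota_2\tau_x$, and this number lies in $\mathbf Z_p$ because $\rho_1(\Frob_x)\in\cO_\Delta^\times$. The embeddings $\iota_1$ and $\iota_2$ agree on a proper subfield of $F$ containing $F_0$. Since $[F:F_0]=g$ is prime, this subfield is $F_0$. Hence $\iota_k\tau_x=\iota_1\tau_x\in\mathbf Z_p$ for all $k$. But $\iota_k\tau_x$ has negative valuation when $k\le d$ and $G_{k,x}$ is ordinary. So $G_1,\dots,G_d$ are all supersingular on $\Gamma$, contrary to Lemma \ref{vary}(1).

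Thus $\mathfrak g=\mathfrak d\times\mathfrak d$. The geometric fundamental group contains the commutators of $\pi_1(\Gamma)$, so the Lie algebra of its image contains $[\mathfrak g,\mathfrak g]=\mathfrak g$.
\end{pf}

\noindent{\it Intersection numbers}\medskip

\noindent
The group $\cG$ acts continuously on the universal deformation ring $K[[u]]$ of $\Phi$ \cite{LT}. The kernel of this action is $\mathbf Z_p^\times$. Indeed, an element acts trivially exactly when it lifts to the universal deformation, and the generic fibre of that deformation has height one. Let $\cG^2$ act on $\Lambda=K[[u_1,u_2]]$, and let $\mathfrak m$ be the maximal ideal of $\Lambda$.

Let $\mathcal I$ be the ideal of $Y_1\cap Y_2$, and let $M_n$ be the subscheme defined by $\mathcal I^n$. The $\cG^2$-torsor over $Y_1\cap Y_2$ lifts uniquely to profinite \'etale torsors $\tilde M_n\to M_n$. On $\tilde M_n$ the groups $\hat G_1$ and $\hat G_2$ are deformations of $\Phi$. By the Lubin--Tate theorem (\cite{LT}, and \cite[Section 7]{goerss} for general base rings) they are classified by compatible $\cG^2$-equivariant $K$-algebra homomorphisms
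\begin{equation}\label{classify}
\Lambda\longrightarrow\Gamma(\tilde M_n,\cO).
\end{equation}
Under these, $u_j$ generates the ideal of $Y_j$, and so $\mathfrak m$ generates $\mathcal I$.

\begin{satz}\label{positive}
Let $V\subseteq M$ be a closed subvariety of dimension $v$, and let $I\subseteq\{1,\dots,d\}$ have $v$ elements. If $V\not\subseteq Y_i$ for all $i\in I$, then $(\prod_{i\in I}Y_i)\cdot V>0$.
\end{satz}
\begin{pf}
We use induction on $v$. The case $v=0$ is trivial and the case $v=1$ is Lemma \ref{meets}. Let $v\ge2$ and, after renumbering, $I=\{1,\dots,v\}$. We abbreviate the product $Y_3\cdots Y_v$ by $\Theta$, and we replace $V$ by its normalization. A subvariety is said to lie in $Y_i$ if its image does.

\smallskip
{\it Step 1: choice of a divisor.} For a general hyperplane section $H$ of $M$, the induction hypothesis gives $Y_2\cdot\Theta\cdot H\cdot V>0$. So some component $Z$ of the divisor $Y_2$ on $V$ has $\Theta\cdot H\cdot Z>0$. By (F1), $Z$ lies in none of $Y_3,\dots,Y_v$. If $Z$ does not lie in $Y_1$ either, then $Y_1\cdot\Theta\cdot Z>0$ by induction, and we are done by \eqref{drop}. From now on assume that $Z$ lies in $Y_1\cap Y_2$.

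Let $R$ be the completed strict henselization of the discrete valuation ring $\cO_{V,Z}$, with valuation $\val$. The absolute Galois group $\Pi$ of the function field of $Z$ acts on $R$. Choose a point of our torsor over the residue field of $R$. By \eqref{classify} we obtain homomorphisms
$$\psi:\Lambda\to R,\qquad\rho:\Pi\to\cG^2,$$
such that $\psi$ is equivariant with respect to $\rho$. Since $V$ lies in neither $Y_1$ nor $Y_2$, we have $0<\val\psi(u_j)<\infty$ for $j=1,2$.

The group $\Pi$ surjects onto the fundamental group of the normalization of $Z$. This normalization contains a complete curve which is not contracted in $M$. So Lemma \ref{big} shows that $\Pi$ has open image in $(\cG/\mathbf Z_p^\times)^2$.

\smallskip
{\it Step 2: there are $\varphi_1,\varphi_2\in\Lambda$ such that $\psi(\varphi_1)$ and $\psi(\varphi_2)$ have the same finite value $e$, and the residue class of their quotient is not in $K$.}

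Suppose not. Let $w=\val\psi(u_2)$. For each residue class modulo $w$ which occurs among the values of $\psi(\Lambda)$, choose an element of $\psi(\Lambda)$ of least value in that class. By assumption, the leading term of any non-zero element of $\psi(\Lambda)$ can be cancelled by a $K$-multiple of one of these elements times a power of $\psi(u_2)$. Successive approximation shows that the domain $\psi(\Lambda)$ is a finite module over $\psi(K[[u_2]])$.

The subgroup $\rho^{-1}(\cG\times\mathbf Z_p^\times)$ of $\Pi$ preserves $\psi(\Lambda)$ and fixes $\psi(K[[u_2]])$ pointwise. It therefore acts on $\psi(\Lambda)$ through a finite group. But by Step 1 it acts on the subring $\psi(K[[u_1]])\cong K[[u_1]]$ through an open subgroup of the infinite group $\cG/\mathbf Z_p^\times$. This is a contradiction.

\smallskip
{\it Step 3: an ideal sheaf.} Clearly $e\ge1$. The ideal $\{\varphi\in\Lambda:\val\psi(\varphi)\ge e\}$ is proper and contains $\mathfrak m^e$. As the action on $\Lambda/\mathfrak m^e$ has open kernel, this ideal has finitely many translates under $\cG^2$. Their product $\mathfrak b$ is an invariant $\mathfrak m$-primary ideal. Multiply $\varphi_1$ and $\varphi_2$ by one element of least value from each of the other translates. This gives two elements of least value in $\mathfrak b$, and their quotient still has residue class outside $K$.

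Choose $n$ with $\mathfrak m^n\subseteq\mathfrak m\mathfrak b$. The invariant ideal $\mathfrak b\cO_{\tilde M_n}$ descends to $M_n$. It thus defines an ideal sheaf $\mathcal B$ on $M$ with $\mathcal I^n\subseteq\mathcal B\subseteq\mathcal I$. The finite-dimensional vector space $\mathfrak b/\mathfrak m\mathfrak b$ generates the pull-back of $\mathcal B/\mathcal I\mathcal B$ to $\tilde M_1$. It already does so on some finite \'etale cover $Y'$ of $Y_1\cap Y_2$.

Let $V'\to V$ be the normalized blow-up of $\mathcal B\cO_V$, and write $\mathcal B\cO_{V'}=\cO(-E)$. The support of $E$ is the preimage of $Y_1\cap Y_2$, and the divisors $nY_1-E$ and $nY_2-E$ are effective. On any subvariety of $\Supp E$, the bundle $\cO(-E)$ is a quotient of the pull-back of $\mathcal B/\mathcal I\mathcal B$. It is therefore generated by $\mathfrak b/\mathfrak m\mathfrak b$ after base change to $Y'$. In particular $-E$ is nef on $\Supp E$.

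It follows that
$$N=nY_1+nY_2-E$$
is nef on $V'$. For curves in $\Supp E$ this is now clear. Any other curve lies outside $Y_j$ for some $j\in\{1,2\}$, and then $nY_j-E$ has non-negative degree on it.

\smallskip
{\it Step 4: conclusion.} Denote the strict transform of $Z$ in $V'$ again by $Z$. Let $Z'$ be the irreducible component of $Z\times_{Y_1\cap Y_2}Y'$ selected by the point of the torsor chosen in Step 1. The sections $\mathfrak b/\mathfrak m\mathfrak b$ of $\cO(-E)$ define a morphism from $Z'$ to a projective space. It is non-constant, because of the two elements found in Step 3.

There is a dense open subset of $Z'$ which is quasi-finite over $M$ and avoids $Y_3,\dots,Y_v$. Pull back a hyperplane which passes through the image of a point of this subset but does not contain the image of $Z'$. The resulting divisor has a component whose image in $M$ has dimension $v-2$ and lies in none of $Y_3,\dots,Y_v$. By the induction hypothesis, \eqref{drop} and the projection formula,
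$$(-E)\cdot\Theta\cdot Z>0.$$
By (F1), $Y_1$ is numerically trivial on the divisors $Y_1$ and $E$ of $V'$, and both $Y_1$ and $Y_2$ are numerically trivial on $Z$. Since $Z$ is a component of $Y_1$, a last application of \eqref{drop} gives
$$n\,Y_1\cdot Y_2\cdot\Theta\cdot V=Y_1\cdot N\cdot\Theta\cdot V'\ \ge\ N\cdot\Theta\cdot Z=(-E)\cdot\Theta\cdot Z>0 .$$
\end{pf}

\begin{kor}\label{shimura}
With $D=Y_1+\dots+Y_r$, the pair $(M,D)$ is a flat pair of type $(c,r)$ over $\Fp$.
\end{kor}
\begin{pf}
If $V\not\subseteq D$ has dimension $v\le r$, then $D^v\cdot V\ge Y_1\cdots Y_v\cdot V>0$.
\end{pf}

\section{Non-affine subsets with prescribed invariants}

To prove the existence statements we may assume that $K$ is algebraically closed. Indeed, an example over $\overline K$ descends to a finite extension of $K$, and we regard the result as a variety over $K$. Normality, regularity outside one point and the numbers $c_k$ are preserved.

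\bigskip
\begin{pf}[Proof of Theorem \ref{main}]
Put $r=s-1$ and $c=n-s$. A flat pair of type $(c,r)$ exists by Corollary \ref{shimura} if $K=\Fp$, and by Lemma \ref{indep} and Proposition \ref{torus} otherwise. Now apply Theorem \ref{cone}, and for $K=\mathbf C$ also Proposition \ref{nonstein}.
\end{pf}

\noindent
{\bf Remark.} The singular point cannot be removed, since the complement of a hypersurface in a regular affine variety is affine. In all these examples $\Gamma(U,\cO)$ fails to be finitely generated, by \cite[Corollary 5.2]{brenner}. So the finiteness hypothesis of that corollary cannot be traded for the affineness of any class of proper closed subsets.

\bigskip
\begin{pf}[Proof of Theorem \ref{profile}]
Necessity is Lemma \ref{steps}. Let a sequence as in the theorem be given. If it is zero, take $\mathbf A^n$. Otherwise, in what follows $k$ and $l$ run through the indices with $c_k,c_l\ge1$.

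For such $k$ put $s=k-c_k\ge1$. If $s\ge2$, let $U_k'\subset X_k'$ be the example of Theorem \ref{main} with dimension $k$ and this $s$. If $s=1$, take $\mathbf A^k-\{0\}\subset\mathbf A^k$. In both cases $X_k'$ has a vertex, and Lemma \ref{steps} forces $c_j(U_k')=\max(0,j-s)$ for $j\le k$. Put
$$X_k=X_k'\times\mathbf A^{n-k},\qquad U_k=U_k'\times\mathbf A^{n-k},\qquad Y_k=X_k-U_k.$$
The projection $U_k\to U_k'$ is affine and has a section. Hence
$$c_j(U_k)=\max(0,\min(j,k)-s)\le c_j\quad\text{for all }j,$$
with equality for $j=k$.

Let $x_k=(\text{vertex},0)\in X_k$. An affine open subset of $X_k'$ which avoids the vertex meets $U_k'$ in an affine set. By \eqref{local}, it follows that $c_k(U_k\cap X')=c_k$ for every affine open neighbourhood $X'$ of $x_k$.

It remains to combine the $U_k$ in one irreducible variety. Choose Noether normalizations $\pi_k:X_k\to\mathbf A^n$. After composing them with general translations, we have $\pi_k(x_k)\notin\pi_l(Y_l)$ for $k\ne l$. Choose a polynomial $f$ which vanishes on all $\pi_k(Y_k)\cap\pi_l(Y_l)$ with $k\ne l$, but at none of the points $\pi_k(x_k)$. Put $B=D(f)\subseteq\mathbf A^n$.

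Let $X$ be the normalization of $B$ in a compositum of the function fields of the $X_k$. It is a normal affine variety of dimension $n$ with finite surjective maps $q_k:X\to\pi_k^{-1}(B)$. Put
$$U=\bigcap_kq_k^{-1}(U_k).$$
The open sets $B_k=B-\bigcup_{l\ne k}\pi_l(Y_l)$ cover $B$, and over $B_k$ the set $U$ coincides with $q_k^{-1}(U_k)$. By \eqref{local} and invariance under finite surjective maps, $c_j(U)\le\max_kc_j(U_k)\le c_j$ for all $j$. Looking over an affine neighbourhood of $\pi_k(x_k)$ in $B_k$ gives $c_k(U)\ge c_k$ whenever $c_k\ge1$. Hence $c_j(U)=c_j$ for all $j$.
\end{pf}

\begin{pf}[Proof of Corollary \ref{triples}]
By Lemma \ref{steps} and Proposition \ref{supht}, superheight $h$ means that $c_k=k-1$ for $k\le h$ and, if $h<n$, that $c_{h+1}=h-1$. If $h=n$, then $\cd U=c_n=n-1$. If $h<n$, the remaining $n-h-1$ increments are each $0$ or $1$, so $h-1\le c_n\le n-2$. All these possibilities occur by Theorem \ref{profile}.
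\end{pf}

\begin{thebibliography}{99}
\bibitem{birkar} C. Birkar, The augmented base locus of real divisors over arbitrary fields, Math. Ann. 368 (2017); arXiv:1312.0239.
\bibitem{brenner} H. Brenner, On superheight conditions for the affineness of open subsets, J. Algebra 247 (2002); arXiv:math/0209371.
\bibitem{forcing} H. Brenner, A class of counter-examples to the hypersection problem based on forcing equations, arXiv:math/0209304.
\bibitem{coltoiu} M. Col\c toiu, The Levi problem on Stein spaces with singularities. A survey, arXiv:0905.2343.
\bibitem{CD} M. Col\c toiu, K. Diederich, Open sets with Stein hypersurface sections in Stein spaces, Ann. of Math. 145 (1997), 175--182.
\bibitem{FJ} G. Frey, M. Jarden, Approximation theory and the rank of abelian varieties over large algebraic fields, Proc. London Math. Soc. 28 (1974), 112--128.
\bibitem{fujita} T. Fujita, Vanishing theorems for semipositive line bundles, in: Algebraic Geometry (Tokyo/Kyoto 1982), Lecture Notes in Math. 1016, Springer, 1983.
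\bibitem{goerss} P. Goerss, Quasi-coherent sheaves on the moduli stack of formal groups, arXiv:0802.0996.
\bibitem{goodman} J. E. Goodman, Affine open subsets of algebraic varieties and ample divisors, Ann. of Math. 89 (1969), 160--183.
\bibitem{GO} E. Goren, F. Oort, Stratifications of Hilbert modular varieties, J. Algebraic Geom. 9 (2000), 111--154.
\bibitem{grauert} H. Grauert, Bemerkenswerte pseudokonvexe Mannigfaltigkeiten, Math. Z. 81 (1963), 377--391.
\bibitem{hartshorne} R. Hartshorne, Cohomological dimension of algebraic varieties, Ann. of Math. 88 (1968), 403--450.
\bibitem{jiang} R. Jiang, $p$-adic monodromy and mod $p$ unlikely intersections, I, arXiv:2308.06854.
\bibitem{kottwitz} R. Kottwitz, Points on some Shimura varieties over finite fields, J. Amer. Math. Soc. 5 (1992), 373--444.
\bibitem{KO} Y. Kusakabe, T. Ohsawa, Holomorphic interpolation and the Levi problem, arXiv:2611.10807.
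\bibitem{lan} K.-W. Lan, Arithmetic Compactifications of PEL-Type Shimura Varieties, Princeton University Press, 2013.
\bibitem{LT} J. Lubin, J. Tate, Formal moduli for one-parameter formal Lie groups, Bull. Soc. Math. France 94 (1966), 49--59.
\bibitem{nakayama} N. Nakayama, The lower semi-continuity of the plurigenera of complex varieties, Adv. Stud. Pure Math. 10 (1987), 551--590.
\bibitem{neeman} A. Neeman, Steins, affines and Hilbert's fourteenth problem, Ann. of Math. 127 (1988), 229--244.
\bibitem{totaro} B. Totaro, Moving codimension-one subvarieties over finite fields, Amer. J. Math. 131 (2009), 1815--1833.
\bibitem{tsuzuki} N. Tsuzuki, Constancy of Newton polygons of $F$-isocrystals on Abelian varieties and isotriviality of families of curves, arXiv:1704.00856.
\end{thebibliography}

\end{document}
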